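\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{rem}{Remark}[section]
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}

\title{Detecting Sparse Replicating Signals with Nearly Optimal Power\\
using Unbiased Filtering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To find which of $M$ features carry a signal in at least $r$ of $n$ studies, one
tests $M$ partial conjunction (PC) nulls. These nulls are composite, which makes
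standard multiplicity adjustments very conservative when signals are sparse. We
determine how much of the loss can be recovered, for finite $M$ and at any
sparsity, when null $p$-values are uniform and non-null $p$-values have concave
distribution functions. Our tool is an explicit estimator of the probability of a
rejection region that is exactly unbiased under every configuration of the PC
null. It is accurate even when much less than one false discovery is expected. It
gives familywise error control at essentially the largest valid threshold, and
bounds on the false discovery proportion that hold for all $r$ at once. On every
independent configuration, the resulting procedure makes at least $1-\eps$ times as
many discoveries as any valid order-respecting competitor run at $1-\eps$ times the
level, minus $O((\log M)^{n-1})$. The competitor may be tailored to the
configuration, and the order $(\log M)^{n-1}$ cannot be improved. We also show that
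AdaFilter is conservative by a factor $r$ in sparse problems, and that this factor
is unavoidable if nothing is assumed about the non-null $p$-values.
\end{abstract}

\section{Introduction}\label{sec:intro}

A finding from a single experiment may owe as much to that experiment as to
nature. Scientists therefore ask that it appear again in other cohorts, tissues or
laboratories. The partial conjunction (PC) null \cite{friston,bh08} turns this
request into a testable statement. It says that a feature, such as a gene, is
non-null in fewer than $r$ of $n$ studies.

In genomics there are $M$ such nulls, with $M$ in the thousands or millions. One
can form a $p$-value for each and adjust for $M$ tests. This ``direct approach''
treats every null feature as if it had $r-1$ overwhelming signals, although most
have none. Wang, Gui, Su, Sabatti and Owen \cite{adafilter} showed that much of the
resulting loss is avoidable. Their procedure, AdaFilter, adjusts only for the
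features that already have $r-1$ small $p$-values.

That work leaves open how much power can be gained in all. AdaFilter ranks features
by one fixed statistic, and it can lose to the direct approach with Fisher's
combination. It needs $r$ to be fixed beforehand. Its guarantee under dependence is
asymptotic and excludes a vanishing proportion of signals. Empirical Bayes methods
\cite{repfdr} do aim at optimal power, but their error control depends on the
quality of a fitted mixture.

Here we introduce \emph{unbiased filtering}, and prove upper and lower bounds that
match. The results hold for finite $M$, with a different distribution for each
feature and no restriction on sparsity.
\begin{enumerate}
\item For a given PC $p$-value, unbiased filtering controls the familywise error
rate (FWER) at essentially the largest threshold that a valid procedure can use.
Its error in learning the effective number of tests does not grow with $M$
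(Theorem~\ref{thm:fwerpower}).
\item It controls the false discovery proportion (FDP) for all $r$ simultaneously,
while learning the shape of the rejection region. Weak dependence within studies
is allowed (Theorem~\ref{thm:valid}).
\item It is nearly uniformly most powerful among order-respecting procedures, up to
an additive term of order $(\log M)^{n-1}$ (Theorem~\ref{thm:main}). No procedure
can reduce this order (Theorem~\ref{thm:sharp}).
\end{enumerate}
These gains use a shape assumption on the non-null $p$-values that AdaFilter does
not need. Theorem~\ref{thm:price} shows that some such assumption is necessary.

The intuition is as follows. Each base $p$-value is a mixture of a uniform part
and a signal part. A valid procedure must guard against every feature that drew
fewer than $r$ of its $p$-values from the signal parts, because such a feature
could have been a true null. We cannot see which features these are. However,
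independence across studies lets us estimate their number in any region without
bias, by inclusion and exclusion. Each feature contributes a small probability to
this estimate, so the estimate is much less noisy than the count itself.

Section~\ref{sec:pre} sets up the problem and Section~\ref{sec:idea} defines the
procedures. Section~\ref{sec:theory} states the results and compares them with
earlier work. Section~\ref{sec:conc} lists what remains open. The proofs are in
Section~\ref{sec:proofs}.

\section{Multiple testing for partial conjunctions}\label{sec:pre}

\subsection{Problem setup}

Let $P_{ij}$ be the base $p$-value of feature $j\le M$ in study $i\le n$, and write
$P_j=(P_{1j},\dots,P_{nj})$, with order statistics $P_{(1)j}\le\dots\le P_{(n)j}$.
For $2\le r\le n$, the PC null $H_{0j}^{r/n}$ is true when fewer than $r$ base
hypotheses of feature $j$ are non-null. A \emph{configuration} specifies which base
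hypotheses are null, together with the joint law of the $p$-values. If a procedure
rejects $R$ PC nulls, of which $V$ are true, then $\mathrm{FWER}=\Pr(V\ge1)$,
$\FDP=V/(R\vee1)$ and $\mathrm{FDR}=\e(\FDP)$.

\begin{assumption}[Base $p$-values]\label{a1}
For each $j$, the variables $P_{1j},\dots,P_{nj}$ are independent. A null $P_{ij}$
is uniform on $[0,1]$. A non-null $P_{ij}$ has a distribution function that is
concave on $[0,1]$, possibly with an atom at $0$.
\end{assumption}

Concavity holds for two-sided $z$- and $t$-tests, and for one-sided tests with a
monotone likelihood ratio when the effects lie in the tested direction. The
non-null laws are unknown and may all differ.

\begin{assumption}[Weak dependence]\label{a2}
For a known $\chi\ge1$ and all bounded measurable $f_j\ge0$,
\[
\e\prod_{j=1}^M f_j(P_j)^{1/\chi}\le\prod_{j=1}^M\{\e f_j(P_j)\}^{1/\chi}.
\]
\end{assumption}

Independent features have $\chi=1$. By H\"older's inequality, the assumption holds
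whenever the features split into $\chi$ groups that are each mutually independent
\cite{janson}. It also holds for independent studies with jointly Gaussian
$z$-values whose correlation matrices have largest eigenvalue at most $\chi$. This
follows from \cite{cdp}: if jointly Gaussian vectors $X_j$ have covariance
$T\preceq\chi\,\mathrm{diag}(T_{11},\dots,T_{MM})$, then
$\e\prod_jg_j(X_j)\le\prod_j\{\e g_j(X_j)^\chi\}^{1/\chi}$ for all $g_j\ge0$.

We write $\cD$ for the configurations that satisfy Assumption~\ref{a1} and have
independent features.

Fix $\lambda\in(0,1)$. To \emph{censor} a $p$-value is to replace it by $1$ if it
exceeds $\lambda$. A \emph{region} is a Borel set $G\subset[0,1]^n$ whose
membership depends only on the censored coordinates. Let $R(G)$ be the number of
features with $P_j\in G$, let $N(G)=\e R(G)$, and let $V_r(G)$ be the number of
these features for which $H_{0j}^{r/n}$ is true. With $U$ uniform on $[0,1]^n$, put
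\[
\gamma_r(G)=\sup\bigl\{\Pr\bigl((x_K,U_{-K})\in G\bigr):\ |K|<r,\
x_K\in[0,1]^K\bigr\}.
\]
This is the size of $G$ as a test of one PC null.

\subsection{The direct approach and AdaFilter}

By a \emph{PC $p$-value} we mean a statistic $S$ such that $\{S\le\gamma\}$ is a
region of size at most $\gamma$, for all $\gamma\le\alpha$. Here $\alpha\in(0,1)$
is the nominal level. The Bonferroni statistic $(n-r+1)P_{(r)}$ and the Simes
statistic of \cite{bh08} qualify when $\alpha\le\lambda$. Fisher's statistic
qualifies when it is computed from censored values, as in the truncated product
\cite{zaykin}.

Under Bonferroni's rule, the direct approach rejects when $S(P_j)\le\alpha/M$. It
thus estimates the number of false discoveries at threshold $\gamma$ by $\gamma M$.
AdaFilter takes $S=(n-r+1)P_{(r)}$ and uses the smaller estimate
\begin{equation}\label{eq:ada}
\gamma\cdot\#\{j:(n-r+1)P_{(r-1)j}<\gamma\}.
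\end{equation}
Both estimates are biased upwards under most null configurations.

\section{The idea of unbiased filtering}\label{sec:idea}

Take $n=r=2$ and $G=[0,\gamma]^2$ with $\gamma\le\lambda$. Give a feature the score
$\gamma/(1-\lambda)$ if one of its $p$-values is at most $\gamma$ and the other
exceeds $\lambda$. Give it the negative score $-\gamma^2/(1-\lambda)^2$ if both
exceed $\lambda$, and zero otherwise. Suppose that one $p$-value is uniform and the
other has distribution function $F$. With $c=(1-F(\lambda))/(1-\lambda)$, the mean
score is
\[
\gamma F(\gamma)+c\gamma^2-c\gamma^2=\Pr(P_j\in G).
\]
The negative score removes the bias, whatever $F$ may be.

For general $n$, $r$ and $G$, we keep the small $p$-values of a feature and redraw
the others. Let $K(x)=\{i:x_i\le\lambda\}$. Write $K=K(x)$ and $k=|K|$, and let $J$
be the number of $i\notin K$ with $U_i\le\lambda$. Set $\hat h_r(x;G)=0$ if
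$k\ge r$, and otherwise
\begin{equation}\label{eq:score}
\hat h_r(x;G)=\frac{\e\bigl[w_k(J)\,1_G(x_K,U_{-K})\bigr]}{(1-\lambda)^{n-k}},
\qquad
w_k(J)=\sum_{d=0}^{r-1-k}(-1)^d\binom Jd .
\end{equation}
The expectation is over $U$ alone, so the score involves nothing unknown.

To see what it estimates, let $Q_{ij}$ be the law of $P_{ij}$ and define
\[
c_{ij}=\frac{\Pr(P_{ij}>\lambda)}{1-\lambda},\qquad
\nu_{ij}=(Q_{ij}-c_{ij}\Leb)\big|_{[0,\lambda]},
\]
where $\Leb$ is Lebesgue measure on $[0,1]$. By concavity, $\nu_{ij}$ is a
nonnegative measure of mass $1-c_{ij}$. It vanishes for a base null. After
censoring, $Q_{ij}$ coincides with the mixture $c_{ij}\Leb+\nu_{ij}$. Put
\begin{equation}\label{eq:H}
\mu_{Tj}=\bigotimes_{i\in T}\nu_{ij}\otimes\bigotimes_{i\notin T}c_{ij}\Leb,\qquad
h_{rj}(G)=\sum_{|T|<r}\mu_{Tj}(G),\qquad H_r(G)=\sum_{j=1}^Mh_{rj}(G).
\end{equation}
We call $H_r(G)$ the \emph{null mass} of $G$. It is the expected number of features
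in $G$ that drew fewer than $r$ coordinates from their signal parts.

\subsection{Definition of the procedures}

Let $\hat H_r(G)=\sum_j\hat h_r(P_j;G)$ and $\hat A_r(G)=\sum_j|\hat h_r(P_j;G)|$.
With $\Theta=\{1/2,1/4,\dots\}$, our upper confidence bound for the null mass is
\begin{equation}\label{eq:ucb}
\bar H_r(G;\delta)=\inf_{\theta\in\Theta}\Bigl\{\hat H_r(G)+\theta\hat A_r(G)
+\frac{\chi B\gamma_r(G)}{\theta}\log\frac1{\theta\delta}\Bigr\},
\qquad B=\binom{n-1}{r-1}(1-\lambda)^{-n}.
\end{equation}

\begin{definition}[Unbiased filtering for FWER]\label{def:fwer}
Fix $r$, a PC $p$-value $S$ and $0<\delta<\alpha$. Put $a=\alpha-\delta$ and
$G_m=\{S\le a/m\}$. Let $\hat m$ be the smallest $m\in\{1,\dots,M\}$ such that
$\bar H_r(G_k;\delta)\le a$ for all $k$ with $m\le k<M$. Reject $H_{0j}^{r/n}$ if
$S(P_j)\le a/\hat m$.
\end{definition}

Thus $\hat m$ is an effective number of tests. It never exceeds $M$.

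\begin{definition}[Unbiased filtering for FDP]\label{def:fdp}
Fix a finite family $\cG$ of regions and $\delta\in(0,1)$. Put
$\delta_0=\delta/(2n|\cG|)$ and
\[
\bar V_r(G)=\inf_{\theta\in\Theta}\frac1{1-\theta}
\Bigl\{\bar H_r(G;\delta_0)+\frac\chi\theta\log\frac1{\theta\delta_0}\Bigr\}.
\]
For each $r$, choose $G\in\cG$ to maximize $R(G)$ subject to
$\bar V_r(G)\le\alpha R(G)$, and reject $H_{0j}^{r/n}$ if $P_j\in G$. If no region
qualifies, reject nothing. Write $\hat R_r$ for the number of rejections and
$\FDP_r$ for their FDP.
\end{definition}

\subsection{A heuristic comparison with AdaFilter}\label{sec:heur}

Suppose that all but a few features are null in every study, and that we reject
when $P_{(r)j}\le t$, with $t$ small. The expected number of false discoveries is
about $v=M\binom nrt^r$, and so is the null mass. The estimate \eqref{eq:ada} is
about
\[
(n-r+1)\,t\cdot M\binom n{r-1}t^{r-1}=rv .
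\]
AdaFilter therefore spends only a fraction $1/r$ of its error budget. Unbiased
filtering recovers the rest. It also lets us replace $\{P_{(r)}\le t\}$ by a region
suited to the signals, for instance when some studies are much more powerful than
others.

\section{Theoretical properties of unbiased filtering}\label{sec:theory}

Assumptions~\ref{a1} and \ref{a2} hold throughout, except in
Section~\ref{sec:price}. We take $\eps\in(0,1)$. Constants $C$ and $c$ depend only
on $n,\lambda,\alpha,\eps$ and the exponent $\kappa$ introduced below. They do not
depend on $M$, $\chi$, $\delta$ or the configuration. Everything rests on the next
lemma.

\begin{lemma}[Unbiasedness]\label{lem:key}
Let $W=\binom{n-1}{r-1}\sum_{k<r}\binom nk$. For every region $G$ and every $j$,
\[
\e\,\hat h_r(P_j;G)=h_{rj}(G),\qquad
\e|\hat h_r(P_j;G)|\le Wh_{rj}(G),\qquad
|\hat h_r(P_j;G)|\le B\gamma_r(G).
\]
Moreover $0\le h_{rj}(G)\le\gamma_r(G)$, and $h_{rj}(G)=\Pr(P_j\in G)$ whenever
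$H_{0j}^{r/n}$ is true.
\end{lemma}

For independent features, the variance of $\hat H_r(G)$ is thus at most
$BW\gamma_r(G)H_r(G)$. A Poisson count with the same mean has variance $H_r(G)$.
The extra factor $\gamma_r(G)$ is what allows us to estimate a null mass as small
as $\alpha$.

\begin{prop}\label{prop:ucb}
For every region $G$, each of the inequalities
\[
H_r(G)\le\bar H_r(G;\delta),\qquad
\bar H_r(G;\delta)\le(1+\eps)H_r(G)+C\chi\gamma_r(G)\log(2/\delta)
\]
holds with probability at least $1-\delta$.
\end{prop}

\subsection{Simultaneous error control for finite $M$}

\begin{theorem}\label{thm:valid}
\textup{(a)} The procedure of Definition~\ref{def:fwer} has FWER at most $\alpha$.

\textup{(b)} With probability at least $1-\delta$, we have
$V_r(G)\le\bar V_r(G)$ for all $r$ and all $G\in\cG$. Hence the procedure of
Definition~\ref{def:fdp} satisfies
\[
\Pr\bigl(\max_r\FDP_r>\alpha\bigr)\le\delta,\qquad
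\e\bigl(\max_r\FDP_r\bigr)\le\alpha+\delta .
\]
\end{theorem}

By (b), both the level $r$ and the region may be chosen after looking at the data.

\subsection{The optimal threshold for FWER}

Let $m^*(t)$ be the smallest integer $m\ge1$ with $H_r(G_m)\le t$.

\begin{theorem}\label{thm:fwerpower}
\textup{(a)} With probability at least $1-2\delta$,
\[
m^*(a)\le\hat m\le\max\bigl\{m^*((1-\eps)a),\ C\chi\log(2\chi/\delta)\bigr\}.
\]
\textup{(b)} Suppose that a procedure uses only censored $p$-values and has FWER at
most $\alpha$ on $\cD$. Then for every configuration in $\cD$ and every region $G$,
\[
\Pr(\text{all features in $G$ are rejected})\le\alpha+e^{-H_r(G)}.
\]
\end{theorem}

Part (a) says that we reach thresholds of null mass close to $\alpha$, once the
effective number of tests exceeds a constant. Part (b) says that no procedure
reaches a null mass above $-\log(1-\alpha)$ with probability near one. These two
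levels differ by less than $3\%$ at $\alpha=0.05$.

\begin{rem}
If $M_1$ PC nulls are false, then $H_r(G_m)\le\e V_r(G_m)+aM_1/m$ by
Lemma~\ref{lem:key}. When $M_1$ is small compared with the effective number of
tests, we therefore match even an oracle that knows the true configuration.
\end{rem}

\subsection{Optimal power for FDP}

The benchmark for a family $\cG$ is
\[
N_r^*(\alpha)=\max\{N(G):G\in\cG,\ H_r(G)\le\alpha N(G)\},
\]
with $\max\emptyset=0$. Put $D=\chi\log(4n|\cG|/\delta)$.

\begin{prop}\label{prop:oracle}
With probability at least $1-\delta$,
$\hat R_r\ge(1-\eps)N_r^*((1-\eps)\alpha)-CD$ for all $r$.
\end{prop}

We now compare with other procedures. Some restriction on them is needed, since a
procedure that is told the indices of the signals can test those alone. Fix
$\kappa\ge2$ and suppose $M^{-\kappa}<\lambda$. Let $x'$ be obtained from $x$ by
censoring it and raising the coordinates below $M^{-\kappa}$ to $M^{-\kappa}$.

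\begin{definition}[Order-respecting procedure]
A procedure, possibly randomized, is \emph{order-respecting} if it uses only
$P_1',\dots,P_M'$ and, whenever it rejects $j$, it also rejects every $l$ with
$P_l'\le P_j'$ in all coordinates.
\end{definition}

Any procedure that thresholds a monotone score of these values is order-respecting,
however the score and the threshold are learned from them. We do not require
complete monotonicity in the sense of \cite{adafilter}.

Choose a geometric sequence $\lambda=t_1>\dots>t_L=M^{-\kappa}$ whose ratio
$\rho=t_k/t_{k+1}$ satisfies $\rho^n\le1+\eps/16$, with $L$ as small as possible.
The \emph{bins} are
\[
I_0=(\lambda,1],\qquad I_k=(t_{k+1},t_k]\quad(1\le k<L),\qquad I_L=[0,t_L].
\]
A \emph{cell} is a product of $n$ bins. Let $\cG_\downarrow$ consist of the unions
of cells that are closed under decreasing coordinates, including the empty set.

\begin{theorem}[Near uniform optimality]\label{thm:main}
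Run Definition~\ref{def:fdp} with $\cG=\cG_\downarrow$ and $\chi=1$. Fix $r$. Let
$\varphi$ be any order-respecting procedure, with $R_\varphi$ rejections, and put
\[
\beta=\sup_{\cD}\Pr\bigl(\FDP_\varphi>(1-\eps)\alpha\bigr).
\]
For every configuration in $\cD$, with probability at least $1-2\delta-\beta$,
\[
\hat R_r\ge(1-\eps)R_\varphi-C\bigl\{(\log M)^{n-1}+\log(1/\delta)\bigr\}.
\]
\end{theorem}

The competitor may have been designed with full knowledge of the configuration at
hand. It only has to remain valid on the rest of $\cD$. If its guarantee is
$\mathrm{FDR}\le q$, then Markov's inequality gives $\beta\le q/((1-\eps)\alpha)$.

\begin{theorem}[The additive term is sharp]\label{thm:sharp}
Fix $r$, $\delta$ and $\alpha\le1/2$. There is $c>0$ such that the following holds
for all large $M$. Let $\psi$ be any procedure with
$\sup_{\cD}\Pr(\FDP_\psi>\alpha)\le\delta$. Then there is a configuration in $\cD$
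with $M_1\ge c(\log M)^{n-1}$ false PC nulls on which
\[
\Pr(R_\psi\ge\eps M_1)\le\delta+\eps .
\]
On the same configuration, some order-respecting $\varphi$ with
$\sup_{\cD}\Pr(\FDP_\varphi>\alpha/2)\le\delta$ finds all $M_1$ signals with
probability at least $1-\delta$.
\end{theorem}

Here $\psi$ may use the uncensored $p$-values and need not respect order. So
$(\log M)^{n-1}$ is the sparsity threshold for adaptation. If the best competitor
makes many more discoveries than this, one procedure nearly matches it. At a small
multiple of it, every procedure can miss almost all of them.

\subsection{The price of dropping the shape assumption}\label{sec:price}

AdaFilter is valid for arbitrary non-null laws. In that model, the factor $r$ of
Section~\ref{sec:heur} cannot be avoided.

\begin{theorem}\label{thm:price}
Suppose that a sequence of procedures has FWER at most $\alpha$ whenever all base
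$p$-values are independent and the null ones are uniform. Let
$M\binom nrt_M^r\to v\in(0,\infty)$. Suppose that, when all base hypotheses are
null, the procedures reject every $j$ with $P_{(r)j}\le t_M$ with probability
tending to one. Then $rv\le-\log(1-\alpha)$.
\end{theorem}

The proof is unchanged if independent signal features are appended. AdaFilter's
threshold has $rv\approx\alpha$, so in its own model it is essentially the best
threshold on $P_{(r)}$ for sparse problems. Under Assumption~\ref{a1},
Theorem~\ref{thm:fwerpower}(a) reaches every $v<\alpha-\delta$ with probability at
least $1-2\delta$.

\subsection{Extensions and discussion of related literature}

\subsubsection{Comparison with other strategies}

The closest work is AdaFilter \cite{adafilter} and its two-study relative
\cite{bogheller}. Tran \cite{tran} improves its FWER procedures uniformly by
\v Sid\'ak corrections. Theorem~\ref{thm:price} applies to those procedures too.
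Non-adaptive inference for several $r$ is treated in \cite{bogomolov}. The joint
mirror procedure \cite{mirror} learns its region with a finite-sample guarantee
when $r=n$. Liu and Lin \cite{liulin} study nearly minimax testing of many
composite nulls, including PC nulls. Theorem~\ref{thm:main} instead compares
procedures separately at each configuration.

Several of our ingredients are known. The constant $c_{ij}$ is the quantity behind
Storey's estimator \cite{storey}. Estimates of this kind for the component null
proportions are used for $n=r=2$ in \cite{dai,jump}. Keeping the $r-1$ smallest
$p$-values and integrating over the rest is the idea of the conditional PC test
\cite{liang}, and it resembles the case $k=r-1$ of \eqref{eq:score}. Our converse
bounds extend the observation that a uniform component of an alternative cannot be
told from the null \cite{gw}. Simultaneous FDP bounds are developed in
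\cite{gw,gs}, and regions are learned through uniform deviation bounds in
\cite{bls}. Lemma~\ref{lem:dev} combines standard arguments from \cite{cms,janson}.
To our knowledge, the general identity in Lemma~\ref{lem:key}, its bound on the
relative error and the matching lower bounds are new.

\subsubsection{Competitors that do not respect order}

Take $\cG$ to be all unions of cells. A deterministic procedure that sees only the
cells of the features, and treats the features symmetrically, rejects such a union.
Propositions~\ref{prop:oracle} and \ref{prop:converse} then give
Theorem~\ref{thm:main} for every such competitor, with $(\log M)^n$ in place of
$(\log M)^{n-1}$.

\subsubsection{Choice of $\lambda$}

The constants in our upper bounds involve $\lambda$ only through $B$, and they are
at most linear in $B$. One can thus take $\lambda=1-1/\log M$ at the cost of a
further power of $\log M$. When there are many studies, $\lambda\le1/n$ makes $B$
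and $W$ polynomial in $n$ for fixed $r$.

\section{Conclusion}\label{sec:conc}

Under Assumption~\ref{a1}, the multiplicity that a replicability analysis must pay
for is the null mass \eqref{eq:H}. It can be estimated without bias, and accurately
enough for both FWER and FDP control. Learning the best region costs of order
$(\log M)^{n-1}$ discoveries, however sparse the signals are.

The results have limits. We need exactly uniform null $p$-values and independent
studies. The optimality statements concern independent features and competitors
that do not distinguish among $p$-values above $\lambda$. Our constants are
conservative and can grow exponentially with $n$, and we have not run simulations.
We also give no fast algorithm for the maximization over $\cG_\downarrow$. An exact
analogue of Lemma~\ref{lem:key} for conservative nulls, as needed for sign
replicability, remains open.

\setcounter{section}{0}
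\renewcommand{\thesection}{S\arabic{section}}
\section{Proofs}\label{sec:proofs}

We drop the subscript $r$ when it is fixed.

\subsection{Proof of Lemma~\ref{lem:key} (Unbiasedness)}

Fix $j$ and drop it too. Since $G$ is a region, expanding
$\bigotimes_i(c_i\Leb+\nu_i)$ gives $\Pr(P\in G)=\sum_T\mu_T(G)$, with the sum over
all $T\subset\{1,\dots,n\}$. If the PC null is true, every $T$ with $|T|\ge r$
contains a base null, so $\mu_T=0$. Hence $h(G)=\Pr(P\in G)$. In general, for
$|T|<r$, Fubini's theorem bounds $\mu_T(G)$ by $\gamma(G)$ times the total mass of
$\mu_T$. These masses sum to at most one, so $0\le h(G)\le\gamma(G)$.

We have $w_k(0)=1$ and $w_k(J)=(-1)^{r-1-k}\binom{J-1}{r-1-k}$ for $J\ge1$. As
$J\le n-k$,
\begin{equation}\label{eq:w}
|w_k(J)|\le\binom{n-k-1}{r-1-k}\le\binom{n-1}{r-1}.
\end{equation}
This gives $|\hat h|\le B\gamma(G)$.

For the mean, split according to the value $K$ of $K(P)$. By independence, each
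$i\notin K$ contributes the factor $\Pr(P_i>\lambda)/(1-\lambda)=c_i$. Therefore
\[
\e\,\hat h(P;G)=\sum_{|K|<r}\int_G1_{K\subset K(y)}\;
w_{|K|}\bigl(|K(y)|-|K|\bigr)\prod_{i\in K}Q_i(dy_i)\prod_{i\notin K}c_i\,dy_i .
\]
For $i\in K$ the integral is over $[0,\lambda]$, where $Q_i=\nu_i+c_i\Leb$. Expand
the product, and let $T\subset K$ be the set on which $\nu_i$ is chosen. Then
\begin{equation}\label{eq:expand}
\e\,\hat h(P;G)=\sum_{|T|<r}\int_G\Bigl[\sum_{\substack{T\subset K\subset K(y)\\|K|<r}}
w_{|K|}\bigl(|K(y)|-|K|\bigr)\Bigr]\mu_T(dy).
\end{equation}
By definition, $w_{|K|}(|K(y)|-|K|)$ is the sum of $(-1)^{|K'\setminus K|}$ over
the sets $K'$ with $K\subset K'\subset K(y)$ and $|K'|<r$. So the bracket equals
\[
\sum_{\substack{T\subset K'\subset K(y)\\|K'|<r}}\ \sum_{T\subset K\subset K'}
(-1)^{|K'\setminus K|}.
\]
The inner sum is $1$ if $K'=T$ and $0$ otherwise. Also $T\subset K(y)$ for
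$\mu_T$-almost every $y$. The bracket is thus $1$, and $\e\,\hat h(P;G)=h(G)$.

The same calculation with $|w_k|$ in place of $w_k$ gives an upper bound for
$\e|\hat h(P;G)|$. By \eqref{eq:w}, the bracket in \eqref{eq:expand} is then at
most $W$. The measures $\mu_T$ are nonnegative, so $\e|\hat h(P;G)|\le Wh(G)$. \qed

\subsection{Proof of Proposition~\ref{prop:ucb}}

\begin{lemma}\label{lem:dev}
Let $\xi_j$ be a function of $P_j$ with $|\xi_j|\le b$, and let $0<\theta\le1/2$.
Each of the following holds with probability at least $1-\delta$:
\begin{align}
\sum_j(\xi_j-\e\xi_j)&\le\theta\sum_j|\xi_j|+\frac{\chi b}\theta\log\frac1\delta,
\label{eq:dev1}\\
\sum_j(\xi_j-\e\xi_j)&\le\theta\sum_j\e|\xi_j|+\frac{\chi b}\theta\log\frac1\delta.
\label{eq:dev2}
\end{align}
\end{lemma}

\begin{proof}
We may assume $b>0$. Put $x_j=\theta\xi_j/b$. For $|x|\le\theta\le1/2$,
\[
e^{x-\theta|x|}\le e^{x-x^2}\le1+x,\qquad e^x\le1+x+x^2\le1+x+\theta|x|.
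\]
Hence $\e e^{y_j}\le1$, both for $y_j=x_j-\e x_j-\theta|x_j|$ and for
$y_j=x_j-\e x_j-\theta\e|x_j|$. Assumption~\ref{a2} gives
$\e\exp(\sum_jy_j/\chi)\le1$. By Markov's inequality,
$\sum_jy_j\le\chi\log(1/\delta)$ with probability at least $1-\delta$. Multiply by
$b/\theta$.
\end{proof}

For the first inequality of the proposition, apply \eqref{eq:dev1} to
$\xi_j=-\hat h(P_j;G)$ for each $\theta\in\Theta$, with failure probability
$\theta\delta$. These probabilities sum to $\delta$.

For the second, let $\theta$ be the largest element of $\Theta$ with
$3W\theta\le\eps$. Apply \eqref{eq:dev2} to
$\xi_j=\hat h(P_j;G)+\theta|\hat h(P_j;G)|$. By Lemma~\ref{lem:key}, we have
$|\xi_j|\le2B\gamma(G)$, $\e\xi_j\le(1+\theta W)h_j(G)$ and
$\e|\xi_j|\le2Wh_j(G)$. So with probability at least $1-\delta$,
\[
\bar H(G;\delta)\le(1+3\theta W)H(G)
+\frac{3\chi B\gamma(G)}\theta\log\frac1{\theta\delta}.
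\]
Since $\theta$ depends only on $n$, $r$ and $\eps$, the claim follows. \qed

\subsection{Proof of Theorem~\ref{thm:valid}}

Lemma~\ref{lem:key} gives $\e V(G)\le H(G)\le M\gamma(G)$ for every region.

(a) The regions $G_m$ decrease in $m$, and $m^*=m^*(a)\le M$. If $m^*>1$, then
$H(G_{m^*-1})>a$. By Proposition~\ref{prop:ucb}, $\bar H(G_{m^*-1};\delta)>a$ with
probability at least $1-\delta$. Hence, whether or not $m^*>1$,
\begin{equation}\label{eq:mlow}
\Pr(\hat m\ge m^*)\ge1-\delta .
\end{equation}
On this event all rejections lie in the fixed region $G_{m^*}$. So
$\mathrm{FWER}\le\delta+\e V(G_{m^*})\le\delta+a=\alpha$.

(b) Fix $r$ and $G$. Apply \eqref{eq:dev1} to the indicators that sum to $V_r(G)$.
With probability at least $1-\delta_0$, for all $\theta\in\Theta$,
\[
(1-\theta)V_r(G)\le H_r(G)+\frac\chi\theta\log\frac1{\theta\delta_0}.
\]
With Proposition~\ref{prop:ucb}, this gives $V_r(G)\le\bar V_r(G)$ with probability
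at least $1-2\delta_0$. Take a union bound over the at most $n|\cG|$ pairs $(r,G)$.
The claims about FDP follow, since $\FDP_r\le1$ always. \qed

\subsection{Proof of Theorem~\ref{thm:fwerpower}}\label{sec:relabel}

(a) The lower bound is \eqref{eq:mlow}. For the upper bound, let
$k\ge m^*((1-\eps)a)$ and $k\ge2$. Use Proposition~\ref{prop:ucb} with $\eps/2$ and
$\delta/k^2$, and call its constant $C_1$. With probability at least
$1-\delta/k^2$,
\[
\bar H(G_k;\delta)\le\bar H(G_k;\delta/k^2)
\le(1-\eps/2)a+C_1\chi\frac ak\log\frac{2k^2}\delta .
\]
The right side is at most $a$ when $k\ge C\chi\log(2\chi/\delta)$ with $C$ large
enough. Since $\sum_{k\ge2}k^{-2}<1$, this holds for all such $k$ with probability
at least $1-\delta$.

(b) We use the following \emph{relabeling} of a configuration in $\cD$.
Independently for all $(i,j)$, declare the base hypothesis null with probability
$c_{ij}$, and give it a uniform $p$-value. Otherwise declare it non-null, with law
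$\nu_{ij}/(1-c_{ij})$. Given the labels, draw all $p$-values independently. This
construction has three properties.
\begin{enumerate}
\item Given the labels, the new configuration is in $\cD$. Indeed, if $F$ is the
distribution function of $P_{ij}$, then that of $\nu_{ij}$ is $F(x)-c_{ij}x$ on
$[0,\lambda]$ and constant afterwards. It is nondecreasing and concave.
\item Averaged over the labels, the censored $p$-values have their original law.
\item Features are independent, and feature $j$ is both in $G$ and a true PC null
under the new labels with probability $h_j(G)$.
\end{enumerate}
Suppose that all features in $G$ are rejected. Then either the procedure errs under
the new labels, or $G$ contains no relabeled PC null. The first event has
probability at most $\alpha$, by property 1. The second has probability
$\prod_j(1-h_j(G))\le e^{-H(G)}$, by property 3. Property 2 transfers the bound to
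the original configuration. \qed

\subsection{Proof of Proposition~\ref{prop:oracle}}

Fix $r$. We may assume $N^*((1-\eps)\alpha)>0$. Let $G$ attain it, and choose
$\theta\in\Theta\cap(\eps/16,\eps/8]$. Apply \eqref{eq:dev2} to $-1_G(P_j)$, and
Proposition~\ref{prop:ucb} with $\theta$ in place of $\eps$. With probability at
least $1-2\delta_0$,
\[
R(G)\ge(1-\theta)N(G)-D/\theta,\qquad
\bar V(G)\le\frac{1+\theta}{1-\theta}H(G)+CD .
\]
Since $(1+\theta)/(1-\theta)\le1+3\theta$ and $H(G)\le(1-\eps)\alpha N(G)$, we get
\[
\alpha R(G)-\bar V(G)\ge\eps\alpha N(G)/2-CD .
\]
If the right side is nonnegative, then $G$ qualifies, and
$\hat R\ge R(G)\ge(1-\eps)N(G)-CD$. Otherwise $N(G)\le CD$ for a larger $C$, and the
claim is trivial. The union bound over $r$ costs at most $2n\delta_0\le\delta$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

We first bound the number of discoveries of any competitor that can be bracketed by
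members of $\cG$.

\begin{prop}\label{prop:converse}
Fix a configuration in $\cD$ and let $\varphi$ use only censored $p$-values.
Suppose that for every outcome there are $G^-,G^+\in\cG$ with
$N(G^+)\le(1+\eps/8)N(G^-)$, such that $\varphi$ rejects all features in $G^-$ and
none outside $G^+$. Then
\[
\Pr\bigl\{R_\varphi>(1+\eps)N^*((1+\eps)\alpha)+CD\bigr\}
\le\delta+\sup_{\cD}\Pr(\FDP_\varphi>\alpha).
\]
\end{prop}

\begin{proof}
Use the relabeling of Section~\ref{sec:relabel}, which preserves the law of
$R_\varphi$. Let $V^\circ(G)$ count the relabeled PC nulls in $G$. It is a sum of
independent indicators and has mean $H(G)$. Put $\theta=\eps/8$. The proof of
\eqref{eq:dev2} applies to any independent variables. So, with probability at least
$1-\delta$, all $G\in\cG$ satisfy
\[
V^\circ(G)\ge(1-\theta)H(G)-D/\theta,\qquad R(G)\le(1+\theta)N(G)+D/\theta .
\]
The FDP of $\varphi$ under the new labels exceeds $\alpha$ with probability at most
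$\sup_{\cD}\Pr(\FDP_\varphi>\alpha)$. Outside these exceptional events,
\begin{equation}\label{eq:Rphi}
R_\varphi\le R(G^+)\le(1+\theta)^2N(G^-)+D/\theta
\end{equation}
and $(1-\theta)H(G^-)-D/\theta\le V^\circ(G^-)\le\alpha R_\varphi$. As
$(1+\theta)^2/(1-\theta)\le1+4\theta$, we obtain
\[
H(G^-)\le(1+\eps/2)\alpha N(G^-)+4D/\theta .
\]
Therefore either $N(G^-)\le8D/(\theta\eps\alpha)$, or
$H(G^-)\le(1+\eps)\alpha N(G^-)$. In the second case
$N(G^-)\le N^*((1+\eps)\alpha)$. In both cases \eqref{eq:Rphi} gives the claim.
\end{proof}

\noindent\textbf{Part I: the size of $\cG_\downarrow$.}
A member of $\cG_\downarrow$ is determined by its $(L+1)^{n-2}$ two-dimensional
sections. Each section is described by a monotone lattice path, of which there are
$\binom{2L+2}{L+1}\le4^{L+1}$. So $\log|\cG_\downarrow|\le(L+1)^{n-1}\log4$. Since
$L\le C\log M$,
\[
D\le C\bigl\{(\log M)^{n-1}+\log(1/\delta)\bigr\}.
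\]

\noindent\textbf{Part II: bracketing.}
For a given outcome, let $E$ be the set of $x$ with $x'\le P_j'$ for some rejected
$j$. As $\varphi$ is order-respecting, it rejects exactly the features in $E$. Let
$G^-$ be the union of the cells contained in $E$, and $G^+$ the union of the cells
that meet $E$. Both belong to $\cG_\downarrow$.

Define a map on bin indices by $\sigma(0)=0$, $\sigma(L)=L$ and $\sigma(k)=k+1$
otherwise. Let it act on cells coordinatewise. If a cell meets $E$, its image lies
in $E$. This is because $x\mapsto x'$ is constant on $I_0$ and on $I_L$, while every
point of $I_{k+1}$ is below every point of $I_k$.

Let $Q$ be a base law, with concave distribution function $F$. For $1\le k\le L-2$,
the bin $I_k$ is $\rho$ times as long as $I_{k+1}$ and lies to its right. Hence
$Q(I_k)\le\rho\,Q(I_{k+1})$. Also
\[
Q(I_{L-1}\cup I_L)=F(\rho t_L)\le\rho F(t_L)=\rho\,Q(I_L).
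\]
So the preimage of any bin under $\sigma$ has at most $\rho$ times its probability.
Multiply over studies, then sum over features and over the cells of $G^-$. This
gives
\[
N(G^+)\le\rho^nN(G^-)\le(1+\eps/16)N(G^-).
\]

\noindent\textbf{Part III: comparison.}
Write $N^*=N^*((1-\eps/2)\alpha)$. Apply Proposition~\ref{prop:converse} with
$\eps/2$ and at level $(1-\eps)\alpha$. Since $(1+\eps/2)(1-\eps)\le1-\eps/2$, it
gives
\[
R_\varphi\le(1+\eps/2)N^*+CD
\]
with probability at least $1-\delta-\beta$. Proposition~\ref{prop:oracle} gives
$\hat R\ge(1-\eps/2)N^*-CD$ with probability at least $1-\delta$. Together they
imply $\hat R\ge(1-\eps)R_\varphi-2CD$. Part I completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}

Choose the integer $s$ for which $v=M\lambda^n2^{-s}$ lies in
$(\alpha/8,\alpha/4]$. For large $M$ we have $s\ge\log M$. For nonnegative integer
vectors $k$ with $k_1+\dots+k_n=s$, define the box
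\[
E_k=\prod_{i=1}^n[0,\lambda2^{-k_i}].
\]
Each box has volume $v/M$, and its side lengths lie in $(M^{-2},\lambda]$. The
number of boxes is $Z=\binom{s+n-1}{n-1}\ge(\log M)^{n-1}/(n-1)!$.

Let $u=2c(\log M)^{n-1}$ and $\pi=u/M$, so that $\pi\le1/4$ for large $M$. Draw a
configuration as follows, independently over features. With probability $1-\pi$,
the feature is null in every study. Otherwise it is non-null in every study, and
$P_j$ is uniform on a uniformly chosen box. Every such configuration is in $\cD$.
The number $M_1$ of signals is at least $u/2$ with probability tending to one.

\medskip\noindent\textbf{Part I: a competitor finds every signal.}
Fix one of these configurations with $M_1\ge u/2$, and let $G$ be the union of its
chosen boxes. A signal has all $c_{ij}=0$, and thus $h_j(G)=0$. Hence
\[
H(G)\le M_1v\le\alpha M_1/4\le\alpha N(G)/4 .
\]
Let $\varphi$ be Definition~\ref{def:fdp} with $\cG=\{G\}$ and $\chi=1$, at level
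$\alpha/2$. It is order-respecting, and it is valid by Theorem~\ref{thm:valid}(b).
By Proposition~\ref{prop:oracle} with $\eps=1/2$, it makes a rejection with
probability at least $1-\delta$ when $M$ is large. In that case it rejects all
features in $G$, including every signal.

\medskip\noindent\textbf{Part II: $\psi$ finds few.}
Averaged over the configuration, the $P_j$ are independent with density
$1-\pi+\pi g$, where $g=(M/(Zv))\sum_k1_{E_k}$. The intersection $E_k\cap E_l$ has
volume $(v/M)2^{-\|k-l\|_1/2}$, and $\sum_{d\in\mathbb Z}2^{-|d|/2}<6$. Therefore
$\int g^2\le6^nM/(Zv)$.

Call a feature \emph{heavy} if $\pi g(P_j)>(1-\pi)/3$. At such points,
$1-\pi+\pi g\le4\pi g\le16\pi^2g^2$. So the expected number of heavy features is at
most $16\cdot6^nu^2/(Zv)$. By Markov's inequality, there are more than $\eps u/10$
of them with probability at most $160\cdot6^nu/(\eps Zv)$. This is at most $\eps/4$
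if $c$ is small enough.

Given the data and any randomization used by $\psi$, the labels of the features are
independent. Each feature that is not heavy is null with probability at least
$3/4$. Suppose that $R_\psi\ge\eps u/2$ and that at most $\eps u/10$ features are
heavy. Then at least $4R_\psi/5$ rejected features are not heavy. By Hoeffding's
inequality, at least two thirds of them are null, except with conditional
probability $o(1)$. In that case $\FDP_\psi\ge8/15>\alpha$. Since $\psi$ is valid
for every configuration drawn, the averaged probability satisfies
\[
\Pr(R_\psi\ge\eps u/2)\le\delta+\eps/4+o(1).
\]
For large $M$, some configuration with $M_1\ge u/2$ therefore has
$\Pr(R_\psi\ge\eps M_1)\le\delta+\eps$. \qed

\subsection{Proof of Theorem~\ref{thm:price}}

Write $t=t_M$, and let $k(x)$ be the number of coordinates of $x$ that are at most
$t$. Draw a configuration as follows, independently over features.
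\begin{itemize}
\item For each $T$ with $|T|=r-1$, with probability $t^{r-1}$, the studies in $T$
are non-null with $p$-values uniform on $[0,t]$, and the others are null.
\item With the remaining probability, all studies are non-null. Their $p$-values
are point masses, located at a point drawn uniformly from $\{x:k(x)\le r-2\}$.
\end{itemize}
The procedures are valid under every such configuration.

Averaged over the configuration, the $P_j$ are independent with a common density
$\ell$. It equals $\binom{k(x)}{r-1}$ where $k(x)\ge r-1$, and it is constant
elsewhere. In particular, $\ell$ is bounded and equals $1$ where $k(x)=r-1$. The set
$\{k\ge r\}$ has volume $O(1/M)$, and $\{k\le r-2\}$ has volume tending to one.
Since $\int\ell=1$, the constant value is $1+O(1/M)$. Thus
\[
\int\ell^2=1+\int(\ell-1)^2=1+O(1/M),
\]
and $(\int\ell^2)^M$ is bounded. By the Cauchy--Schwarz inequality, any event whose
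probability tends to zero under the uniform law also does so under the averaged
law. Under the averaged law, all features with $k(P_j)\ge r$ are therefore rejected
with probability tending to one.

Each of these features is a true PC null, since the other type has $k\le r-2$. A
given feature has $k(P_j)\ge r$ with probability $(1+o(1))\,r\binom nrt^r$. So at
least one such feature exists with probability tending to $1-e^{-rv}$. The averaged
FWER is at most $\alpha$, which gives $1-e^{-rv}\le\alpha$. \qed

\end{document}
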